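\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\vec{\mathrm{e}}}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Mult}[2]{\left[\!\!\left[\genfrac{}{}{0pt}{}{#1}{#2}\right]\!\!\right]_q}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Peak insertion and the polynomial identities of type\\
$\widehat{sl(n)}_1\otimes\widehat{sl(n)}_1/\widehat{sl(n)}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Foda--Okado--Warnaar identities,
for all ranks, lengths and boundary conditions. It uses one telescoping sum
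and one insertion rule for words in two letters.
\end{abstract}

\section{Introduction}

Let $\widehat{sl(n)}_\ell$ denote the affine algebra of $sl(n)$ at level
$\ell$. A tensor product of two level-1 highest weight modules splits into
modules of level 2. The multiplicities are recorded by the branching
functions of the coset
\begin{equation}
\widehat{sl(n)}_1\otimes\widehat{sl(n)}_1/\widehat{sl(n)}_2 .
\end{equation}
Each branching function has a finite analogue, depending on a length $L$.
Our subject is the equality of two formulae for these finite analogues.

\subsection{Boson-fermion identities}
The {\em bosonic} formula, due to Jimbo, Miwa and Okado \cite{JMO}, is an
alternating sum of $q$-multinomials over the affine Weyl group. The
{\em fermionic} formula is a positive sum of products of Gaussian polynomials,
and finitizes the characters of Lepowsky and Primc \cite{LP}. Their equality
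is the main theorem of Foda, Okado and Warnaar \cite[Theorem~4]{FOW}. It is
Theorem~\ref{main} below.

\subsection{Earlier proofs}
The proof in \cite{FOW} quotes the bosonic formula from \cite{JMO}, and finds
the fermionic one by growing Ferrers graphs from parent graphs. It is also
observed there that level-rank duality turns the identities into those
conjectured by Melzer \cite{Melzer} for the Andrews--Baxter--Forrester (ABF)
model \cite{ABF}. These have been approached in two ways.

\subsubsection{Expanding the sum}
Berkovich \cite{Berkovich} for some boundary conditions, and Schilling
\cite{Schilling} for all, verify recurrences directly on the fermionic sum.
This takes repeated telescopic expansions of products of Gaussians.

\subsubsection{Moving particles}
Warnaar \cite{Warnaar} resolves a path into particles and counts their moves,
with special moves at the two ends. Foda and Welsh \cite{FW}, following
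Agarwal and Bressoud \cite{AB,Bressoud}, raise the height of the strip one unit
at a time. At each stage they dilate the path, insert particles and move them,
keeping track of the type of each end point.

The work closest to ours is \cite{FW}. We too obtain one Gaussian for each
unit of height. However, we insert peaks directly into their final positions,
so there are no moves to analyse. We also write the boundary conditions into
the path as a prefix and a suffix, so that they need no separate transformation.

\subsection{Outline of proof}
\begin{enumerate}
\item A $q$-Pascal rule gives an $n$-term recurrence for the bosonic sum.
At most two of the terms survive the sum over the Weyl group.
\item Paths in a strip of height $n$, weighted by the positions of their
peaks, obey the same recurrence.
\item Erasing all peaks lowers the strip by one. The information lost is
a multiset drawn from an interval, which is counted by a Gaussian.
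\item After $n$ erasures the path is empty, and the product of the
Gaussians is the fermionic summand.
\end{enumerate}
We quote only two textbook facts: that the Weyl group acts simply on its
chambers, and that Gaussians count partitions in a rectangle.

\subsection{Plan of paper}
In \S2 we define the two sides of the identity. In \S3 we derive the bosonic
recurrence, and in \S4 we solve it by paths. In \S5 we describe the insertion
of peaks, and in \S6 we use it to count the paths. In \S7 we state the
theorem and discuss the sources of the argument.

\section{Bosons and fermions}
In this section we fix notation. Throughout, $n\ge2$ and $0\le j\le n-1$ are
fixed, $L\ge0$, and $\equiv$ denotes congruence modulo $n$. We write
$x_+=\max(x,0)$ and $(q)_m=(1-q)\cdots(1-q^m)$. The symbol $\chi(A)$ is $1$
if $A$ is true and $0$ otherwise. Given $L$ and an integer $k$, define $r$ by
\begin{equation}\label{rdef}
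r\equiv L+j-2k,\qquad 0<r\le n .
\end{equation}

\subsection{Roots and weights}
The weight lattice $P$ has basis $\La_0,\dots,\La_{n-1},\delta$, and carries
the symmetric form
\[
(\La_s|\La_t)=\min(s,t)-\frac{st}{n},\qquad (\La_s|\delta)=1,\qquad
(\delta|\delta)=0\qquad(0\le s,t<n).
\]
Indices of weights, roots and reflections are read modulo $n$. Put
\[
\rho=\La_0+\dots+\La_{n-1},\qquad \widehat t=\La_{t+1}-\La_t,\qquad
\alpha_t=\widehat{t-1}-\widehat t+\chi(t\equiv0)\,\delta .
\]
Then $(\widehat s\,|\,\widehat t\,)=\chi(s\equiv t)-1/n$,
$(\La_s|\alpha_t)=\chi(s\equiv t)$ and
$(\delta|\,\widehat t\,)=(\delta|\alpha_t)=0$.

The Weyl group $\W$ is generated by the reflections
$\sigma_t\la=\la-(\la|\alpha_t)\alpha_t$. It preserves the form and fixes
$\delta$. Modulo $\Z\delta$, the reflection $\sigma_t$ exchanges
$\widehat{t-1}$ and $\widehat t$, and fixes the other $\widehat s$.
Call $\mu$ {\em strictly dominant} if $(\mu|\alpha_t)>0$ for all $t$.
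By \cite[Proposition~3.12]{Kac},
\begin{equation}\label{chamber}
\text{if $\mu$ and $w\mu$ are both strictly dominant, then $w=1$.}
\end{equation}

\subsection{Bosonic expressions}
Suppose $\la\in\sum_{t=0}^{n-1}\la_t\widehat t+\Z\delta$, with integers
$\la_t\ge0$ of sum $L$. The $\la_t$ are then unique, and we set
\[
\Mult{L}{\la}=\frac{(q)_L}{(q)_{\la_0}\cdots(q)_{\la_{n-1}}}.
\]
For all other $\la\in P$ the symbol is zero. It is a $\W$-invariant function
of $\la$. Let
\begin{equation}\label{bdef}
b_{L,i}(\la)=q^{|\la-\La_{i+L}|^2/2}\Mult{L}{\la},\qquad
\xi=\La_0+\La_j+\rho .
\end{equation}

\begin{definition}[bosonic sum]
\[
B_L(k)=q^{(|\La_k|^2-|\La_j|^2)/2}\sum_{w\in\W}(\det w)\,
b_{L,j-k}(\La_k+\La_{j-k+L}+\rho-w\xi).
\]
\end{definition}
By (\ref{chamber}), the weights $w\xi$ are distinct modulo $\Z\delta$.
Hence this sum, and those of \S3, have finitely many nonzero terms.

\subsection{Fermionic expressions}
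The Gaussian $\Gauss{\ell+m}{m}$ is $(q)_{\ell+m}/(q)_\ell(q)_m$ if
$\ell,m\ge0$, and zero otherwise. For $\ell,m\ge0$ it is the generating
function, by sum of elements, of the $m$-element multisets drawn from
$\{0,\dots,\ell\}$ \cite[Theorem~3.1]{Andrews}.

Let $C$ be the Cartan matrix of $sl(n)$. Let $\e_1,\dots,\e_{n-1}$ be the unit
vectors of $\Z^{n-1}$, and $\e_0=\e_n=0$.

\begin{definition}[fermionic sum]
\[
F_L(k)=\sum_{\vec m}q^{\vec m^tC^{-1}\vec m-\vec m^tC^{-1}\e_{n-j}}
\prod_{i=1}^{n-1}\Gauss{\ell_i+m_i}{m_i},
\]
where $\vec m\in\Z_{\ge0}^{n-1}$ is subject to $k+\sum_i i\,m_i\equiv0$, and
\begin{equation}\label{ldef}
\vec\ell=C^{-1}(L\e_{n-1}+\e_r+\e_{n-j}-2\vec m).
\end{equation}
\end{definition}
Both $B_L(k)$ and $F_L(k)$ depend on $k$ only modulo $n$.

\section{Recurrences}
In this section we characterize the bosonic sum by a two-term recurrence.

\subsection{A $q$-Pascal rule}
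\begin{lemma}\label{pascal}
For $L\ge1$, $\la\in P$ and $i\in\Z$,
\[
q^{-(\la|\La_i)}\Mult{L}{\la}=\sum_{t=i-n+1}^{i}
q^{(i-t)L/n-(\la|\La_t)}\Mult{L-1}{\la-\La_t+\La_{t-1}} .
\]
\end{lemma}
Every term vanishes unless $\la$ has coordinates $\la_t\ge0$ of sum $L$,
so assume that it has. The multinomial on the right is then the one on the left
times $(1-q^{\la_{t-1}})/(1-q^L)$. Put $g_t=q^{(i-t)L/n-(\la|\La_t)}$.
Since $\la_{t-1}=L/n+(\la|\La_t-\La_{t-1})$, we have
$g_t(1-q^{\la_{t-1}})=g_t-g_{t-1}$. These differences add up to
$g_i-g_{i-n}=(1-q^L)g_i$, which proves the lemma.\qed

\subsection{The Weyl sum}
\begin{proposition}\label{bos}
We have $B_0(k)=\chi(k\equiv0\text{ or }k\equiv j)$, and for $L\ge1$,
\begin{equation}\label{rec}
B_L(k)=B_{L-1}(k)+\chi(r\ne n)\,q^{rL/n}B_{L-1}(k+r).
\end{equation}
\end{proposition}
For $L=0$, a nonzero term requires
$w\xi\in\La_k+\La_{j-k}+\rho+\Z\delta$. By (\ref{chamber}) this means $w=1$
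and $\La_k+\La_{j-k}=\La_0+\La_j$, that is, $k\equiv0$ or $k\equiv j$.
The term is then $q^{(|\La_k|^2+|\La_{j-k}|^2-|\La_j|^2)/2}=1$.

For the recurrence, put $i=L+j-k$, so that $r\equiv i-k$. Define
\[
S_L(\mu,t)=\sum_{w\in\W}(\det w)\,q^{|\mu+\rho-w\xi|^2/2}
\Mult{L}{\mu+\La_t+\rho-w\xi},
\]
so that $B_L(k)=q^{(|\La_k|^2-|\La_j|^2)/2}S_L(\La_k,i)$.
Take $\la=\La_k+\La_i+\rho-w\xi$ in Lemma~\ref{pascal}, multiply by
$(\det w)\,q^{|\la|^2/2}$, complete the squares, and sum over $w$. This gives
\[
q^{-|\La_i|^2/2}S_L(\La_k,i)=\sum_{t=i-n+1}^{i}
q^{(i-t)L/n-|\La_t|^2/2}\,S_{L-1}(\La_k+\La_i-\La_t,\,t-1).
\]
If $t\not\equiv i,k$, then $\sigma_t$ fixes both $\La_k+\La_i-\La_t+\rho$ and
$\La_{t-1}$. The substitution $w\to\sigma_tw$ therefore changes the sign of
the $t$-th term, and this term is zero. There remain $t=i$ and, if $r\ne n$,
$t=i-r\equiv k$. Multiplied by $q^{(|\La_k|^2+|\La_i|^2-|\La_j|^2)/2}$, they
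are $B_{L-1}(k)$ and $q^{rL/n}B_{L-1}(i)$. Since $i\equiv k+r$, this is
(\ref{rec}).\qed

\section{Paths}
In this section we solve (\ref{rec}) by counting words in the letters
$U$ (a step up) and $D$ (a step down). We write $|p|$ for the length of a word $p$.

\subsection{Slots and peaks}
The letter $\epsilon$ stands for $0$ or $1$. We put $X=D$ if $\epsilon=0$,
and $X=U$ if $\epsilon=1$.

\begin{definition}[$i$-path]
An $i$-path is a word which starts at height $0$, stays in $[0,i]$, and
ends at height $\epsilon i$. The only $0$-path is the empty word.
\end{definition}

\begin{definition}[slot, peak, energy]
The slots of a word $p$ are $0,1,\dots,|p|$, where slot $x$ is the place
after the first $x$ letters. A peak is a slot with $U$ on its left and $D$ on
its right. We set
\[
E_a(p)=\sum_{\text{peaks $x$ of $p$}}(x-a).
\]
\end{definition}

\subsection{Weighted paths}
Given $L$ and $k$, there is exactly one integer $M\equiv k$ for which
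\begin{equation}\label{zdef}
z=2M-L-j\quad\text{satisfies}\quad -n<z\le n .
\end{equation}
Note that $z\equiv-r$. Write $z=c-\epsilon n$ with $1\le c\le n$.
This fixes $\epsilon$, and $X=D$ precisely when $z>0$.

\begin{definition}[path sum]
Let $Z_L(z)$ be the sum of $q^{E_j(p)}$ over all $n$-paths
\[
p=U^j\,v\,X^c,\qquad |v|=L,
\]
and let $G_L(k)=q^{-M(M-j)/n}Z_L(z)$.
\end{definition}
Here $v$ is an arbitrary walk of $L$ steps in $[0,n]$, from height $j$ to
height $|z|$. The sign of $z$ records the letter $X$ that follows it.
The energy $E_j(p)$ is the sum of the peaks of the word $vX$.

\begin{proposition}\label{paths}
$G_L(k)=B_L(k)$.
\end{proposition}
For $L=0$ there is a path only if $z=\pm j$, that is, if $M=j$ or $M=0$.
It is unique and has energy $0$. Thus $G_0(k)=B_0(k)$.

For $L\ge1$, consider the last letter of $v$. It can equal $X$ only if
$z\ne0,n$, and then the first $L-1$ letters form a walk with parameter $z+1$.
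If it differs from $X$, they form a walk with parameter $1-z$. In the second
case $vX$ has a peak at $L$ when $z>0$. Therefore
\[
Z_L(z)=\chi(z\ne0,n)\,Z_{L-1}(z+1)+q^{L\chi(z>0)}Z_{L-1}(1-z).
\]
In the first term $M$ is unchanged. In the second it becomes
$M-z\equiv k+r$, and $M(M-j)-(M-z)(M-z-j)=zL$. Hence
\[
G_L(k)=\chi(z\ne0,n)\,G_{L-1}(k)+q^{(n\chi(z>0)-z)L/n}\,G_{L-1}(k+r).
\]
If $z\ne0,n$, then $n\chi(z>0)-z=r<n$. If $z=0$ or $n$, then $r=n$ and the
right side is $G_{L-1}(k)$. In both cases we have (\ref{rec}), and the
proposition follows by induction on $L$.\qed

\section{Peaks}
In this section we pass between $i$-paths and $(i-1)$-paths, for $i\ge1$
and fixed $\epsilon$.

\subsection{Inserting peaks}
\begin{lemma}\label{insert}
Take an $(i-1)$-path $p'$, and a multiset $s_1\le\dots\le s_N$ of its slots
which contains every peak of $p'$. Insert a pair $UD$ at each $s_t$, and
append $U^\epsilon$. Every $i$-path $p$ arises in this way exactly once,
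and its peaks are $s_t+2t-1$ $(1\le t\le N)$.
\end{lemma}
The construction clearly gives an $i$-path. Since every peak of $p'$
receives a pair, the peaks of $p$ are exactly the midpoints of the inserted
pairs. The $t$-th pair is preceded by $s_t+2(t-1)$ letters. In particular,
$p$ determines $p'$ and the $s_t$.

Conversely, let $p$ be an $i$-path. Erase simultaneously all its factors
$UD$ and, if $\epsilon=1$, its last letter, which must be $U$. Now $p$ reaches
height $i$ only at peaks or, if $\epsilon=1$, at its end. So what remains is an
$(i-1)$-path $p'$. A pair was erased at each peak of $p'$, since otherwise
that peak would itself have been a factor $UD$ of $p$.\qed

\subsection{Prefixes and suffixes}
\begin{lemma}\label{margin}
In Lemma~\ref{insert}, let $a,c\ge0$ satisfy $a+c\le|p|$. Put $a'=(a-1)_+$
and $c'=(c-1)_+$. Then $p$ has the form $U^avX^c$ if and only if $p'$ has the
form $U^{a'}v'X^{c'}$ and $a'\le s_t\le a'+|v'|$ for all $t$.
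\end{lemma}
If $N=0$, then $p=U^{\epsilon i}$ and $p'=U^{\epsilon(i-1)}$, and both
conditions hold.

Let $N\ge1$. The first peak of $p$ is $s_1+1$, so $p$ begins with
$U^{s_1+1}D$ and $p'$ begins with $U^{s_1}$. Hence $p$ begins with $U^a$ if and
only if $s_1\ge a'$, and in that case $p'$ begins with $U^{a'}$.

At the other end, let $y$ be the part of $p'$ to the right of slot $s_N$.
Then $p$ ends with $UDyU^\epsilon$. If $\epsilon=0$, then $y$ consists of
$D$'s, because $p$ has no later peak. So for either $\epsilon$, the path $p$
ends with $X^c$ if and only if $y$ ends with $X^{c'}$. This says that $p'$ ends
with $X^{c'}$ and $s_N\le|p'|-c'$.

Finally, $a'\le s_1\le s_N\le|p'|-c'$ ensures that the prefix and suffix of
$p'$ do not overlap.\qed

\begin{example}
Let $i=3$, $\epsilon=0$ and $a=c=2$. Inserting pairs at the slots $1,2,3$ of
$p'=U\cdot UD\cdot D$ gives $p=UU\cdot DUUDDU\cdot DD$, with peaks $2,5,8$.
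The pair at slot $2$ is compulsory. The other two could have been placed
anywhere in $\{1,2,3\}$.
\end{example}

\section{Gaussians}
In this section we evaluate $Z_L(z)$, and prove

\begin{proposition}\label{fer}
$G_L(k)=F_L(k)$.
\end{proposition}

\subsection{Counting the paths}
Let $p$ be a path counted by $Z_L(z)$. Repeated erasure gives
$p=p_n,p_{n-1},\dots,p_0$, where $p_i$ is an $i$-path. Let $N_i$ be the number
of peaks of $p_i$. By Lemma~\ref{insert},
$|p_i|=2(N_1+\dots+N_i)+\epsilon i$. Since $|p|=L+j+c=2M+\epsilon n$, we have
\begin{equation}\label{Ns}
0=N_0\le N_1\le\dots\le N_n,\qquad N_1+\dots+N_n=M .
\end{equation}
Fix such a sequence. Put $m_i=N_{i+1}-N_i$ for $0\le i<n$, and for
$0\le i\le n$ put
\[
a_i=(j-n+i)_+,\qquad c_i=(c-n+i)_+,
\]
\begin{equation}\label{ells}
\ell_i=2(N_1+\dots+N_i)+\epsilon i-a_i-c_i .
\end{equation}
Thus $\ell_0=0$ and $\ell_n=L$. By Lemma~\ref{margin}, each $p_i$ has the form
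$U^{a_i}v_iX^{c_i}$ with $|v_i|=\ell_i$. So no path has the given peak numbers
if some $\ell_i$ is negative.

Suppose all $\ell_i\ge0$, and let $p_{i-1}$ be given. Its $N_{i-1}$ peaks lie
in the interval $[a_{i-1},a_{i-1}+\ell_{i-1}]$. By Lemmas~\ref{insert}
and~\ref{margin}, the slots $s_t$ which produce $p_i$ consist of these peaks,
together with an arbitrary multiset of $m_{i-1}$ elements of the same interval.
Moreover,
\[
E_{a_i}(p_i)=\sum_{t=1}^{N_i}(s_t+2t-1-a_i)
=N_i^2-(a_i-a_{i-1})N_i+\sum_{t=1}^{N_i}(s_t-a_{i-1}).
\]
In the last sum the peaks contribute $E_{a_{i-1}}(p_{i-1})$, and the
arbitrary multiset is generated by a Gaussian. As
$a_i-a_{i-1}=\chi(i>n-j)$, we get
\[
\sum_{p_i}q^{E_{a_i}(p_i)}=q^{N_i^2-\chi(i>n-j)N_i}
\Gauss{\ell_{i-1}+m_{i-1}}{m_{i-1}}\,q^{E_{a_{i-1}}(p_{i-1})}.
\]
We apply this for $i=1,\dots,n$. The first Gaussian is $1$, since $\ell_0=0$.
Hence
\begin{equation}\label{Zsum}
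Z_L(z)=\sum q^{\sum_{i=1}^nN_i^2-\sum_{i>n-j}N_i}
\prod_{i=1}^{n-1}\Gauss{\ell_i+m_i}{m_i},
\end{equation}
summed over all sequences (\ref{Ns}). Those with a negative $\ell_i$
contribute zero, as they should.

\subsection{The Cartan matrix}
It remains to write (\ref{Zsum}) in terms of $\vec m=(m_1,\dots,m_{n-1})^t$.

{\em The range.} We may drop the condition $N_1\ge0$, because $N_1<0$ gives
$\ell_1\le2N_1+\epsilon<0$. The condition on the sum of the $N_i$ reads
$nN_1+\sum_{i=1}^{n-1}(n-i)m_i=M$. As $M\equiv k$, it has an integer solution
$N_1$ precisely when $k+\sum_i i\,m_i\equiv0$. This is the range of summation
in $F_L(k)$.

{\em The Gaussians.} Taking second differences in (\ref{ells}), we find
\[
2\ell_i-\ell_{i-1}-\ell_{i+1}=\chi(i=n-c)+\chi(i=n-j)-2m_i\qquad(0<i<n).
\]
Here $\ell_0=0$ and $\ell_n=L$. Also $\e_{n-c}=\e_r$, since
$n-c\equiv-z\equiv r$. So this system is (\ref{ldef}).

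{\em The exponent.} Put $u_i=iM/n-(N_1+\dots+N_i)$. Then $u_0=u_n=0$ and
$2u_i-u_{i-1}-u_{i+1}=m_i$, so $\vec u=C^{-1}\vec m$. Consequently
\begin{align*}
\vec m^tC^{-1}\vec m&=\vec u^{\,t}C\vec u=\sum_{i=1}^n(u_i-u_{i-1})^2
=\sum_{i=1}^nN_i^2-\frac{M^2}{n},\\
\vec m^tC^{-1}\e_{n-j}&=u_{n-j}=\sum_{i>n-j}N_i-\frac{jM}{n}.
\end{align*}
The exponent in (\ref{Zsum}) thus exceeds that in $F_L(k)$ by $M(M-j)/n$.
This proves Proposition~\ref{fer}.\qed

\begin{example}
Let $n=3$, $j=k=1$ and $L=2$. Then $M=1$, $z=-1$, $\epsilon=1$ and $c=2$.
The paths are $U\cdot DU\cdot UU$ and $U\cdot UD\cdot UU$, of energies $0$
and $1$. Both have $\vec m^t=(0,1)$ and $\vec\ell^{\,t}=(1,1)$, and
$F_2(1)=1+q$.
\end{example}

\section{Summary and discussion}
Propositions~\ref{paths} and~\ref{fer} give $F_L(k)=G_L(k)=B_L(k)$.
Since $(C^{-1}\vec m)_{n-1}=\sum_i i\,m_i/n$, we have proved the main theorem
of \cite{FOW}:

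\begin{theorem}\label{main}
Let $n\ge2$, $L\ge0$ and $j,k\in\{0,\dots,n-1\}$. Let $r$ be given by
(\ref{rdef}) and $b_{L,i}$ by (\ref{bdef}). Then
\begin{multline*}
\sum_{\vec m}q^{\vec m^tC^{-1}\vec m-\vec m^tC^{-1}\e_{n-j}}
\prod_{i=1}^{n-1}
\Gauss{\bigl(\vec m+C^{-1}(L\e_{n-1}+\e_r+\e_{n-j}-2\vec m)\bigr)_i}{m_i}\\
=q^{(|\La_k|^2-|\La_j|^2)/2}\sum_{w\in\W}(\det w)\,
b_{L,j-k}\bigl(\La_k+\La_{j-k+L}+\rho-w(\La_0+\La_j+\rho)\bigr),
\end{multline*}
where the sum on the left is over all $\vec m\in\Z_{\ge0}^{n-1}$ with
$k/n+(C^{-1}\vec m)_{n-1}\in\Z$.
\end{theorem}

Several ingredients of the proof are known. Treating the Weyl sum by a
recurrence in $L$ is the method of \cite{ABF,JMO}, and \S3 is a short form of
it for level 2. The walks of \S4 are those of the ABF model.
Proposition~\ref{paths} is an instance of the level-rank duality noted in
\cite{FOW}: a walk with $d$ steps down and $u$ steps up corresponds to the
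weight $\La_d+\La_{j+u}$.

Lemma~\ref{insert} is a one-step form of the uplift, insertion and motion of
peaks in \cite{AB,Bressoud,FW}. Its inverse is known in the theory of box-ball
systems as 10-elimination \cite{YYT}, and is related to rigged configurations in
\cite{KS}. Rigged configurations give fermionic formulae in much greater
generality \cite{SS}. A fixed initial segment is used in \cite[\S8]{FOW} to
reduce general $j$ to $j=0$, and unweighted walks in a strip are padded at both
ends in \cite{BOZ}.

The simplification lies in combining insertion with padding. By
Lemma~\ref{margin}, each erasure just shortens the prefix and the suffix by one
letter, until they are used up. The vectors $\e_{n-j}$ and $\e_r$ in
(\ref{ldef}) mark the heights at which this happens. All $j$ and $r$ are
therefore counted at once. We need no minimal configuration, no rules of motion
and no expansion of the fermionic sum, and the bosonic formula is proved along
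the way rather than quoted.

\end{document}
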